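\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\begin{document}
\title{Entropy of Bit Clustering in Hypercubic Coupled Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Logistic maps $1-ax^2$ coupled on a hypercube of $N=2^K$ elements are known
from simulations to split into clusters coded by bits. We count such
attractors rigorously for all $3/4<a\le2$, and find a sharp transition at the
coupling $\epsilon_*=1-\sqrt{3/(4a)}$. First, uniformly stable period-two
states with two clusters (at a finite precision) are shown to number
$2^{(1-o(1))N}$ just below $\epsilon_*$. Above $\epsilon_*$ the globally
coupled map has no such state. The hypercube retains a doubly exponential
number in $K$, whose logarithm lies between $N^{\epsilon_*/\epsilon-o(1)}$
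and a power of $N$ smaller than one. Second, the size of the smallest domain
that can change its cluster is found to be
$N^{1-\epsilon_*/\epsilon+o(1)}$ for
$\epsilon_*<\epsilon\le(1+\epsilon_*)/2$. Last, for $\epsilon>1-1/(2a)$, where
global coupling synchronizes every orbit, power laws with exponents below one
are shown to bound the entropy of uniformly stable orbits of all periods and
all cluster numbers.
\end{abstract}

\section{Diversity in Sequence Space}

When genotypes are written as bit strings, mutation is a diffusion on a
hypercube. This picture underlies both quasispecies \cite{Eigen} and genetic
algorithms \cite{Holland}. If the population of each genotype also has a
nonlinear dynamics, the network may have many attractors. Their number
measures how much it can remember, and the differences between them show
which groups of genotypes can change their behavior together.

Kaneko \cite{Kaneko} introduced the hypercubic coupled map (HCM) as a minimal
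model of this kind. In simulations with six and seven bits he found clusters
defined by one bit, by XOR, by parity and by Hamming distance, as well as
transients in which the relevant bits change. He noted that not every
partition is possible, and that the model is intermediate between a lattice
and the globally coupled map (GCM) \cite{GCM}. It was left open how many of
these clusterings are attractors, how this depends on the coupling, and what
remains for long bit strings.

Parts of the problem have been treated since. Partitions that preserve
synchronization are the equitable ones \cite{GST,Schaub}, and approximate
versions have been considered \cite{TP}. On the hypercube they are called
perfect colorings \cite{FDF}. There are doubly exponentially many of them
\cite{Calbet}, but such counts do not address stability. Exponentially many
stable states of bistable units are obtained by continuation from zero
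coupling \cite{MS}. Period-two clusters of logistic maps have been analyzed
for global and bipartite coupling \cite{XH,BJP,JAH}. The closest count of
stable states on the hypercube that we know is due to Chen, Machta, Newman and
Stein \cite{CMNS}. They constructed about $2^{\sqrt N}$ frozen states of the
zero-temperature Ising model, which has no coupling parameter.

Here we determine how the entropy of bit clustering, the logarithm of the
number of attractors, changes with the coupling. The model is that of
\cite{Kaneko}. The coupling need not be weak, and the local map may be fully
chaotic. The mechanism is that two clusters on the hypercube feel an
\emph{effective} coupling, proportional to the number of bits to which the
partition is sensitive. Stability puts a ceiling $\epsilon_*$ on the effective
coupling. Just below the ceiling, patterns that look random are stable. Above
it, a pattern must lower its effective coupling by means of bit structure, and
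this costs a power of $N$ in entropy.

In \S 2 we review the model and define the states to be counted. In \S 3
attractors are constructed from Boolean functions, and in \S 4 the ceiling is
established. The transition, our main result, is proved in \S 5. In \S 6 we
obtain the exact exponent for the size of reversible domains. In \S 7 the
count is extended to all periods and cluster numbers. A summary and the
remaining problems are given in \S 8. The results are collected in Table I,
with
\begin{equation}
\epsilon_0=1-\frac{1+\sqrt{1+8a}}{4a},\qquad
\epsilon_*=1-\sqrt{\frac{3}{4a}},\qquad
\epsilon_1=1-\frac1{2a},
\end{equation}
and $H(\theta)=-\theta\log_2\theta-(1-\theta)\log_2(1-\theta)$.

\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
Coupling & States counted & GCM & Entropy of the HCM\\ \hline
$\epsilon_0\le\epsilon<\epsilon_*$ & two clusters, period two
 & present & $(1-o(1))N$\\ \hline
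$\epsilon_*<\epsilon<1$ & two clusters, period two
 & absent & $N^{\epsilon_*/\epsilon}$ to $N^{H(\theta_*)}$\\ \hline
$\epsilon_1<\epsilon<1$ & all periods and clusterings
 & one cluster only & $N^{\epsilon_*/\epsilon}$ to
 $N^{H(\epsilon_1/2\epsilon)}$\\ \hline
\end{tabular}

\medskip
Table I. Entropy (in bits) of uniformly stable periodic states, up to
arbitrarily small errors in the exponents. Here
$\theta_*=\max(\epsilon_*,2\epsilon-1)/(2\epsilon)<1/2$.
\end{center}

\section{Brief Review of Hypercubic Coupled Maps}

The elements are the strings $i\in Q=\{0,1\}^K$, and $\sigma_j(i)$ is $i$ with
its $j$th bit reversed. The HCM is
\begin{equation}\label{hcm}
x_{n+1}(i)=(1-\epsilon)f(x_n(i))+\frac{\epsilon}{K}\sum_{j=1}^K
f(x_n(\sigma_j(i))),\qquad f(x)=1-ax^2 .
\end{equation}
We fix $3/4<a\le2$ and $0<\epsilon<1$. Constants may depend on $a$ and
$\epsilon$, but never on $K$. Let $A$ be the average over the $K$ neighbors
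and $C=(1-\epsilon)I+\epsilon A$. Then \eqref{hcm} is the map $F(x)=Cf(x)$ of
$\Omega=[-1,1]^Q$ into itself. We write $\|\cdot\|$ for the maximum norm and
its operator norm, and $|\cdot|_2$ for the Euclidean norm. On $\Omega$,
\begin{equation}\label{lip}
DF(x)=-2aC\,{\rm diag}(x),\quad \|DF(x)\|\le4,\quad
\|DF(x)-DF(y)\|\le4\|x-y\| .
\end{equation}

The Walsh functions $\chi_R(i)=(-1)^{\sum_{j\in R}i_j}$, with
$R\subset\{1,\dots,K\}$, form an orthogonal basis, and
$A\chi_R=(1-2|R|/K)\chi_R$. For $0<\lambda<1$ let $V_\lambda$ be the span of
those whose eigenvalue has modulus at least $\lambda$. The bound
$\sum_{k\le\theta K}\binom Kk\le2^{KH(\theta)}$, valid for $\theta\le1/2$,
gives
\begin{equation}\label{dim}
\dim V_\lambda\le 2N^{H((1-\lambda)/2)} .
\end{equation}

To compare different sizes we ask for stability that is uniform in $K$. A
periodic point $x\in\Omega$ is {\bf $L$-stable} if $\|DF^{2L}\|\le1/2$ at
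every point of its orbit. Every linearly stable orbit has this property for
some $L$, and we hold $L$ fixed as $K$ grows.

\begin{lemma}\label{sep}
Put $r=16^{-2L}/4$. An $L$-stable point attracts, in phase, all points of
$\Omega$ within distance $r$. Distinct $L$-stable points are more than $r$
apart. If an $L$-stable point $x$ is not constant on $Q$, then
$\max x-\min x>r$.
\end{lemma}

\begin{proof}
By \eqref{lip} and the chain rule, $DF^m$ has Lipschitz constant at most
$4^m\sum_{k<m}4^k\le16^m$. Thus $\|DF^{2L}\|\le3/4$ within distance $r$ of the
orbit, which proves the first claim. Two periodic points whose iterates
approach each other coincide, which proves the second. The translations of $Q$
commute with $F$ and preserve the norm. A non-constant $x$ therefore has an
$L$-stable translate different from $x$, and the third claim follows.
\end{proof}

A {\bf pattern} is a function $g:Q\to\{\pm1\}$. Bit $j$ is {\bf sensitive} at
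$i$ if $g(\sigma_j(i))\ne g(i)$, and $\phi_g(i)$ denotes the fraction of
sensitive bits at $i$. Like the effective clusters of \cite{Kaneko}, our
clusters are defined with a finite precision. An
{\bf $(L,\delta)$-bit clustering} with pattern $g$ is a non-constant
$L$-stable point $x$ with $F^2(x)=x$, such that both $x$ and $F(x)$ vary by at
most $\delta$ on each of the sets $\{g=1\}$ and $\{g=-1\}$. The number of such
points $x$ is denoted by $\cN_K(L,\delta)$. An attractor contains one or two
of them.

Suppose that $\phi_g=p$ on $\{g=1\}$ and $\phi_g=q$ on $\{g=-1\}$, so that the
partition is equitable. States with the values $X$ and $Y$ on the two sets
then evolve by the reduced map
\begin{equation}\label{red}
X'=f(X)-e_1\,(f(X)-f(Y)),\qquad Y'=f(Y)+e_2\,(f(X)-f(Y)),
\end{equation}
with $e_1=\epsilon p$ and $e_2=\epsilon q$. We call $E=e_1+e_2$ the
{\bf effective coupling}. In the GCM, $A$ is replaced by the average over all
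elements. Two clusters again obey \eqref{red}, but always with $E=\epsilon$.
In the HCM, $E=\epsilon(p+q)$ depends on the pattern.

\section{Formation of Bit Clusters: Boolean Functions as Attractors}

Take $e_1=e_2=\eta=E/2$ and $c=1-E$, with $E$ in the window
\[
\mathcal I=\{E>0:\ \epsilon_0\le E<\epsilon_*\}.
\]
The two inequalities say $2ac^2\le1+c$ and $4ac^2>3$. The window is a nonempty
interval, because $c=\sqrt{3/(4a)}$ lies in $(1/2,1)$ and so satisfies the
first one strictly.

We use the antiphase orbit $(X,Y)\mapsto(Y,X)$ of \eqref{red}, which is well
known, as is its stability boundary for two coupled maps (see \cite{JAH}). Put
$\alpha=2aX$ and $\beta=2aY$. The difference and the sum of the two equations
give
\[
\alpha+\beta=\frac2c,\qquad \alpha\beta=\frac2{c^2}+\frac2c-4a .
\]
For $E\in\mathcal I$ we have $\alpha\beta\ge0$ and
$(\alpha-\beta)^2=4(4ac^2-2c-1)/c^2>0$. Hence there is a solution with
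$0\le Y<X$, and $X\le1$ since $X$ is an average of values of $f$. The
nonnegative matrix
\[
W=\begin{pmatrix}\eta\alpha&(1-\eta)\beta\\(1-\eta)\alpha&\eta\beta
\end{pmatrix}
\]
has $\tr W=1/c-1>0$, $\det W=-c\alpha\beta\le0$ and
$\det(I-W)=(4ac^2-3)/c>0$. Its spectral radius is therefore less than one.

Let $x^g$ be the state equal to $X$ on $\{g=1\}$ and to $Y$ on $\{g=-1\}$. The
next theorem shows that stability in all $N$ directions depends only on the
number of sensitive bits, and not on the rest of the pattern.

\begin{theorem}\label{form}
Let $E\in\mathcal I$. There are constants $L$, $\Gamma$ and $\tau_0>0$,
depending only on $a$ and $E$ and with $\Gamma\tau_0<(X-Y)/2$, such that the
following holds for all $K$ and $\epsilon$. If a pattern satisfies
\[
\tau:=\max_i|\epsilon\phi_g(i)-E/2|\le\tau_0 ,
\]
then there is an $L$-stable point $x$ of period two with
$\|x-x^g\|\le\Gamma\tau$ and $\|F(x)-x^{-g}\|\le\Gamma\tau$.
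\end{theorem}

\begin{proof}
Define $(u,v)^T=\sum_{k\ge0}W^k(1,1)^T$ and $\mu=\max(u,v)$. Then $u,v\ge1$
and $W(u,v)^T=(u-1,v-1)^T$. Let $\|\xi\|_g$ be the maximum of $|\xi(i)|/u$ on
$\{g=1\}$ and of $|\xi(i)|/v$ on $\{g=-1\}$. Thus
$\|\xi\|_g\le\|\xi\|\le\mu\|\xi\|_g$.

If $\|\xi\|_g\le1$ and $g(i)=1$, then
\[
|(DF(x^g)\xi)(i)|\le(1-\epsilon\phi_g(i))\alpha u+\epsilon\phi_g(i)\beta v
\le v-1+4\mu\tau .
\]
For $g(i)=-1$ the bound is $u-1+4\mu\tau$. So $DF(x^g)$ has norm at most
$1-1/\mu+4\mu\tau$ from $\|\cdot\|_g$ to $\|\cdot\|_{-g}$.

Consider the convex set $B_g=\{y\in\Omega:\|y-x^g\|_g\le4\mu\tau\}$. By
\eqref{lip}, the corresponding norm of $DF(y)$ on $B_g$ is larger by at most
$16\mu^3\tau$. If $\tau\le1/(64\mu^4)$, it is thus at most
$\rho=1-1/(2\mu)$. Since $|f(X)-f(Y)|\le2$, we also have
$\|F(x^g)-x^{-g}\|_{-g}\le2\tau$. Now $4\mu\tau\rho+2\tau=4\mu\tau$, so $F$
maps $B_g$ into $B_{-g}$ and contracts by $\rho$.

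The same holds with $g$ and $-g$ exchanged. Hence $F^2$ has a fixed point $x$
in $B_g$, and $\|DF^{2L}\|\le\mu\rho^{2L}$ on its orbit. Take $\Gamma=4\mu^2$,
take $L$ with $\mu\rho^{2L}\le1/2$, and take $\tau_0$ small enough.
\end{proof}

The pattern can be read off from $x$, since $\Gamma\tau_0<(X-Y)/2$. Different
patterns thus give different points. There are two useful sources of patterns.

\medskip\noindent
(A) {\sl Exact clusters.}
If every element has exactly $d$ sensitive bits and
$2\epsilon d/K\in\mathcal I$, then $\tau=0$ and $x^g$ itself is a stable
point. The one-bit, XOR and parity patterns of \cite{Kaneko} have $d=1$, $2$
and $K$. More generally, for $2d\le K$ and \emph{any}
$h:\{0,1\}^d\to\{\pm1\}$, put
\[
g(i)=(-1)^{i_1+\dots+i_d}\,h(i_1\oplus i_{d+1},\dots,i_d\oplus i_{2d}).
\]
This is a standard construction (cf.\ \cite{Calbet,Potapov}). Reversing bit
$k$ or bit $k+d$, with $k\le d$, gives the same argument of $h$ and opposite
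prefactors. Exactly one of the two bits is therefore sensitive. For
$\epsilon\ge\epsilon_*$, take the largest $d$ with $2\epsilon d/K<\epsilon_*$.
The $2^{2^d}$ choices of $h$ give exactly synchronized two-cluster attractors
with entropy $N^{\epsilon_*/(2\epsilon)-o(1)}$.

\medskip\noindent
(B) {\sl Clusters at a finite precision.}
Here the exponent can be doubled, because a random function of $m$ bits is
typically sensitive to only half of them.

\begin{lemma}\label{many}
Let $E\in\mathcal I$ with $E\le\epsilon$. Let $L$ be as in
Theorem~\ref{form}, let $\delta>0$, and put $m=\lfloor EK/\epsilon\rfloor$.
For large $K$:

{\rm(a)} $\log_2\cN_K(L,\delta)\ge(1-o(1))2^m$.

{\rm(b)} There are a pattern and at least $2^m/(m^2+1)$ disjoint subcubes, of
$2^{K-m}$ elements each, such that reversing the pattern on any union of these
subcubes gives the pattern of an $(L,\delta)$-bit clustering.
\end{lemma}

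\begin{proof}
Fix a small $\zeta>0$ and choose a function $h:\{0,1\}^m\to\{\pm1\}$ uniformly
at random. Call a string bad if its number of sensitive bits differs from
$m/2$ by more than $\zeta m$. By Hoeffding's inequality this has probability
at most $2e^{-2\zeta^2m}$. The event is independent of the family of such
events for all strings at distance three or more, and there are at most $m^2$
other strings at a smaller distance.

We apply the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}. It states that if
each of $n$ events has probability at most $z(1-z)^\Delta$ and is mutually
independent of all but $\Delta$ others, then none occurs with probability at
least $(1-z)^n$. For large $m$ it applies with $z=m^{-2}$ and $\Delta=m^2$. So
at least $[2(1-m^{-2})]^{2^m}$ functions $h$ have no bad string.

Regard such an $h$ as a pattern on $Q$ that depends on the first $m$ bits. It
has $\tau\le\zeta+1/K$. For small $\zeta$ and large $K$ we get
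$\tau\le\tau_0$ and $2\Gamma\tau\le\delta$, and Theorem~\ref{form} gives (a).

For (b), fix one such $h$. Choose greedily a set $Z\subset\{0,1\}^m$ with
mutual distances at least three and $|Z|\ge2^m/(m^2+1)$, and reverse $h$ on
any subset of $Z$. Outside $Z$ the number of sensitive bits changes by at most
one. On $Z$ it is unchanged or is replaced by $m$ minus itself. Hence
$\tau\le\zeta+2/K$, and Theorem~\ref{form} applies again. The subcubes consist
of the strings of $Z$ followed by $K-m$ free bits.
\end{proof}

\section{Destruction of Bit Clusters: A Ceiling on the Effective Coupling}

The upper end $\epsilon_*$ of the window was found from the symmetric orbit.
We now show that no other orbit of period one or two, and no asymmetry between
the clusters, extends stability into the range $\epsilon_*\le E<1$.

\begin{lemma}\label{ceil}
Let $e_1,e_2$ be real with $c=1-e_1-e_2>0$. Suppose that the second iterate of
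\eqref{red} has a fixed point with $X\ne Y$ and with both multipliers inside
the unit circle. Then $4ac^2>3$, that is, $E<\epsilon_*$.
\end{lemma}

\begin{proof}
Put $b=e_2-e_1$, $B=4ac^2$, $S=ac(X+Y)$ and $D=ac(X-Y)$. The map and its
Jacobian become
\[
2cS'=B-S^2-D^2-2bSD,\quad D'=-SD,\qquad
J=-\begin{pmatrix}(S+bD)/c&(D+bS)/c\\ D&S\end{pmatrix},
\]
with $\det J=(S^2-D^2)/c$. Since $D\ne0$, the two points of the orbit have the
form $(s,D)$ and $(1/s,-sD)$, where
\begin{equation}\label{orb}
2c/s=B-s^2-D^2-2bsD,\qquad 2cs=B-s^{-2}-s^2D^2+2bD .
\end{equation}
We assume $B\le3$ and derive a contradiction.

If $s=-1$, the orbit is a fixed point. Here $\det(I-J)=D(b-D)/c$, and
\eqref{orb} gives $2D(b-D)=1-D^2-B-2c$. Thus $2\det(I-J)=\det J-2-B/c$. This
is incompatible with the stability conditions $|\det J|<1$ and $\det(I-J)>0$.

Now let $s\ne-1$, and put $t=s+1/s$ and $z=sD^2$. Adding $s$ times the second
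equation of \eqref{orb} to the first gives
$(1+s^3)(2c+1+z)/s=B(1+s)$. Divide by $1+s$, and use the result to eliminate
$B$ from the first equation. We obtain
\[
z=\frac B{t-1}-2c-1,\qquad 2bsD=(s-1)V,\qquad
V:=z+2c-t=\frac B{t-1}-t-1 .
\]
Let $M$ be the product of the two Jacobians and let $w=bD(1/s-s^2)$. Then
\[
\tr M=1+\frac{w-2z}{c}+\frac{1+w-b^2z}{c^2},\qquad
\det M=\frac{1-(t^3-3t)z+z^2}{c^2}.
\]
The formula for $2bsD$ gives $w=-(t-2)(t+1)V/2$ and $b^2z=(t-2)V^2/4$.
Substituting these, we find
\begin{equation}\label{det}
c^2\det(I-M)=z\,[V-t(t^2-4)]+\tfrac14(t-2)VU,
\end{equation}
where $U=2(1+c)(t+1)+V=(1+2c)(t+1)+B/(t-1)$.

(i) For $s>0$ we have $t\ge2$, $z>0$, $U>0$ and $V\le B-3\le0$. Both terms of
\eqref{det} are nonpositive.

(ii) For $s<0$ put $k=-t>2$. Then $z<0$, $|z|=1+2c+B/(k+1)$, and
$V=k-1-B/(k+1)$ lies in $[0,k-1]$. Also $-U\le(k-1)|z|$. Hence \eqref{det} is
at most
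\begin{align*}
&|z|\,[-V-k(k^2-4)+\tfrac14(k+2)(k-1)V]\\
&\qquad=|z|(k-2)\,[\tfrac14(k+3)V-k(k+2)]\le0 .
\end{align*}

In both cases $\det(I-M)\le0$, whereas stability requires $\det(I-M)>0$.
\end{proof}

In particular the GCM has no linearly stable two-cluster orbit of period one
or two for $\epsilon_*\le\epsilon<1$, whatever the sizes of the clusters. In
the HCM, the exact states of \S 3(A) lose stability precisely at
$\epsilon=\epsilon_*K/(2d)$. The ceiling also holds at a finite precision,
uniformly in $K$.

\begin{lemma}\label{type}
For each $L$ and $\tau>0$ there is $\delta_0>0$ with the following property.
If $g$ is the pattern of an $(L,\delta)$-bit clustering with
$\delta\le\delta_0$, then both signs occur in $g$, and there are
$p,q\in\{0,1/K,\dots,1\}$ such that
\[
|\phi_g-p|\le\tau\ \text{ on }\{g=1\},\quad
|\phi_g-q|\le\tau\ \text{ on }\{g=-1\},\quad
\epsilon(p+q)\notin[\epsilon_*,1].
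\]
\end{lemma}

\begin{proof}
Let $x_0,x_1$ be the orbit, with indices taken modulo two, and let
$\delta\le r/20$. Since $F$ preserves constant states, neither point is
constant. By Lemma~\ref{sep} each varies by more than $r$, so both signs occur
in $g$. Choose $i_\pm$ with $g(i_\pm)=\pm1$. Put $X_n=x_n(i_+)$,
$Y_n=x_n(i_-)$, $p=\phi_g(i_+)$, $q=\phi_g(i_-)$ and $E=\epsilon(p+q)$. Then
$|X_n-Y_n|\ge r-2\delta$.

Write $\Delta_n=f(X_n)-f(Y_n)$. As $|f'|\le4$, we have, with errors of at most
$4\delta$,
\begin{equation}\label{appr}
x_{n+1}(i)\approx
\begin{cases}f(X_n)-\epsilon\phi_g(i)\Delta_n,& g(i)=1,\\
f(Y_n)+\epsilon\phi_g(i)\Delta_n,& g(i)=-1.\end{cases}
\end{equation}
At $i_\pm$ this gives $|X_{n+1}-Y_{n+1}-(1-E)\Delta_n|\le8\delta$. Since
$|1-E|\le1$, it follows that $|\Delta_n|\ge r-10\delta\ge r/2$. Comparing
\eqref{appr} at $i$ and at $i_\pm$, we see that $\phi_g(i)$ is within
$18\delta/(\epsilon r)$ of $p$ or of $q$, respectively. This proves the first
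two inequalities.

Suppose that $E\in[\epsilon_*,1]$ for a sequence of clusterings with
$\delta\to0$ and arbitrary $K$. Pass to a subsequence on which $p,q,X_n,Y_n$
converge. By \eqref{appr} the limit is an orbit of \eqref{red} with
$X_n\ne Y_n$, which forces $E\neq1$ in the limit.

Let $J_0,J_1$ be the Jacobians of \eqref{red} on this orbit, in the variables
$(X,Y)$. For $\xi\in\mathbb R^2$ let $\xi^g$ equal $\xi_1$ on $\{g=1\}$ and
$\xi_2$ on $\{g=-1\}$, so that $\|\xi^g\|=\|\xi\|$. By \eqref{lip} and the
estimates on $\phi_g$,
\[
\|DF(x_n)\xi^g-(J_n\xi)^g\|\to0 .
\]
Apply this $2L$ times, using $\|DF\|\le4$. Then $L$-stability gives
$\|(J_1J_0)^L\|\le1/2$, in contradiction with Lemma~\ref{ceil}.
\end{proof}

\section{Transition of the Entropy}

For $\epsilon_*<\epsilon<1$ define
\[
\lambda_*=\min\Bigl(1-\frac{\epsilon_*}{\epsilon},\,\frac1\epsilon-1\Bigr)>0,
\qquad
\theta_*=\frac{1-\lambda_*}2=\frac{\max(\epsilon_*,2\epsilon-1)}{2\epsilon}.
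\]
The last condition in Lemma~\ref{type} implies
\begin{equation}\label{gap}
|1-p-q|>\lambda_* .
\end{equation}
A random pattern has $p+q\approx1$, and is now excluded. The next theorem
gives the consequence for the number of attractors.

\begin{theorem}\label{main}
Let $3/4<a\le2$.

{\rm(i)} {\bf Mean-field phase}, $\epsilon\in\mathcal I$. There is an $L$ such
that, for all sufficiently small $\delta>0$,
\[
\lim_{K\to\infty}N^{-1}\log_2\cN_K(L,\delta)=1 .
\]

{\rm(ii)} {\bf Bit-structured phase}, $\epsilon_*<\epsilon<1$. Let $\kappa>0$.
There is an $L$ such that, for every $\delta>0$ and all large $K$,
\[
\log_2\cN_K(L,\delta)\ge N^{\epsilon_*/\epsilon-\kappa}.
\]
Conversely, for every $L$, all sufficiently small $\delta>0$ and all large $K$,
\[
\cN_K(L,\delta)\le 2^{N^{H(\theta_*)+\kappa}},\qquad
\text{where } H(\theta_*)<1 .
\]
\end{theorem}

\begin{proof}
The lower bounds follow from Lemma~\ref{many}(a). In (i) take $E=\epsilon$,
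and in (ii) take $E\in\mathcal I$ close to $\epsilon_*$.

For the upper bounds let $\delta\le r/4$. Consider two clusterings with the
same pattern. If their values at one chosen element of each cluster agree
within $r/2$, they are within distance $r$, and so coincide by
Lemma~\ref{sep}. Each pattern thus carries at most $(4/r+1)^2$ clusterings. As
there are $2^N$ patterns, (i) follows.

In case (ii), apply Lemma~\ref{type} with a small $\tau$, and put
$\lambda=\lambda_*-2\tau>0$. Let $g\ne g'$ be two patterns, and put
$\psi=(g-g')/2$. We have $Ag=(1-2\phi_g)g$, and $\psi=g=-g'$ on the support
$\cD$ of $\psi$. Therefore
\begin{equation}\label{key}
\psi(i)\,(A\psi)(i)=1-\phi_g(i)-\phi_{g'}(i)\qquad(i\in\cD).
\end{equation}
Suppose that $g$ and $g'$ are patterns of clusterings with the same pair
$(p,q)$. They have opposite signs on $\cD$, so the right side of \eqref{key}
is within $2\tau$ of $1-p-q$. Summing over $\cD$ and using \eqref{gap}, we get
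\[
|\langle\psi,A\psi\rangle|\ge\lambda\,|\psi|_2^2 .
\]
All eigenvalues of $A$ on $V_\lambda^\perp$ have modulus less than $\lambda$.
Hence $\psi$ is not orthogonal to $V_\lambda$.

It follows that the pattern of a clustering is determined by $(p,q)$ and the
integers $\langle g,\chi_R\rangle\in[-N,N]$ with $\chi_R\in V_\lambda$. By
\eqref{dim},
\[
\cN_K(L,\delta)\le(4/r+1)^2(K+1)^2\,(2N+1)^{2N^{H(\theta_*+\tau)}} .
\]
For small $\tau$ and large $K$ this is the required bound.
\end{proof}

The entropy per element thus jumps from one bit to zero at $\epsilon_*$, while
the number of attractors remains doubly exponential in $K$. For $a=1.5$ the
transition is at $\epsilon_*=1-1/\sqrt2\approx0.293$. Both couplings used in
Fig.~1 of \cite{Kaneko}, $0.3$ and $0.4$, are in the bit-structured phase. At
$\epsilon=0.4$ the two exponents in (ii) are about $0.73$ and $0.95$. For the
fully chaotic map, $a=2$, the transition is at $1-\sqrt{3/8}\approx0.388$.

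The identification of a Boolean function by a few Walsh coefficients goes back
to Chow \cite{Chow}, who treated threshold functions. Gopalan et al.\
\cite{GNSTW} counted the functions with at most $d$ sensitive bits at every
point by their values on a Hamming ball of radius $2d$. That bound saves no
power of $N$ when $d\ge K/4$, which is the range needed near $\epsilon_*$.
Identity \eqref{key} saves a power for every fixed ratio $d/K<1/2$.

\section{Reversible Domains and ``Don't Care'' Bits}

In the mean-field phase a single element can move to the other cluster, as
Lemma~\ref{many}(b) shows with $m=K$. In the bit-structured phase elements
can move only in large groups, and here the exponent is obtained exactly.

\begin{theorem}\label{dom}
Let $\epsilon_*<\epsilon\le(1+\epsilon_*)/2$ and $\kappa>0$.

{\rm(a)} For every $L$, all sufficiently small $\delta>0$ and all large $K$,
two distinct patterns of $(L,\delta)$-bit clusterings differ on at least
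$N^{1-\epsilon_*/\epsilon-\kappa}$ elements.

{\rm(b)} There is an $L$ such that, for every $\delta>0$ and all large $K$,
some pattern has at least $N^{\epsilon_*/\epsilon-\kappa}$ disjoint domains of
at most $N^{1-\epsilon_*/\epsilon+\kappa}$ elements each, with the following
property. Reversing the pattern on any union of these domains gives the
pattern of an $(L,\delta)$-bit clustering.
\end{theorem}

\begin{proof}
Part (b) is Lemma~\ref{many}(b) with $E$ close to $\epsilon_*$.

For (a), note that $\lambda_*=1-\epsilon_*/\epsilon$ in this range. Apply
Lemma~\ref{type} with $\tau=\kappa/4$ to the two patterns $g,g'$, and call the
resulting pairs $(p,q)$ and $(p',q')$. Let $\cD$ be the set where the patterns
differ. If $|\cD|\ge N/(K+1)$ we are done.

Otherwise some element lies outside $\cD$ and has no neighbor in $\cD$. There
$g=g'$ and $\phi_g=\phi_{g'}$, so $|p-p'|\le2\tau$ or $|q-q'|\le2\tau$. In
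either case, each of $p+q'$ and $q+p'$ is within $2\tau$ of one of $p+q$ and
$p'+q'$. By \eqref{gap} and \eqref{key}, $|A\psi|\ge\lambda_*-4\tau$ on $\cD$.
Every element of $\cD$ therefore has at least $(\lambda_*-\kappa)K$ neighbors
in $\cD$.

A nonempty subset of $Q$ in which every element has at least $k$ neighbors has
at least $2^k$ elements \cite{Simon}. Indeed, for $k\ge1$ split the set by a
bit that is not constant on it, and apply induction to the two parts. Thus
$|\cD|\ge N^{\lambda_*-\kappa}$.
\end{proof}

By (a), a pattern has at most $N^{\epsilon_*/\epsilon+\kappa}$ disjoint
reversible domains. The largest number of independent binary memories is
therefore $N^{\epsilon_*/\epsilon}$, up to an arbitrarily small error in the
exponent. The domains in (b) are schemata in the sense of genetic algorithms,
with a fraction close to $1-\epsilon_*/\epsilon$ of ``don't care'' bits. By
(a), no domain of any other shape has a smaller exponent.

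\section{Extension to All Periods and Cluster Numbers}

For $\epsilon>\epsilon_1$ every orbit of the GCM synchronizes, since the
difference of any two elements contracts by the factor $2a(1-\epsilon)<1$
(cf.\ \cite{JAH}). On the hypercube the contraction holds for all Walsh modes
except a fraction that is a negative power of $N$. We use the remaining ones
as determining modes, an idea due to Foias and Prodi \cite{FP}. This gives a
bound with no assumption on clustering.

\begin{theorem}\label{all}
Let $\epsilon_1<\epsilon<1$, $\kappa>0$ and $r>0$. For large $K$, any subset of
the global attractor $\bigcap_nF^n(\Omega)$ whose points are more than $r$
apart has at most $2^{N^{H(\epsilon_1/2\epsilon)+\kappa}}$ points.
Consequently, for every $L$ and all large $K$, the total number $\mathcal P_K(L)$
of $L$-stable periodic points, of all periods, obeys the same bound. For a
suitable $L$ and all large $K$,
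\[
N^{\epsilon_*/\epsilon-\kappa}\le\log_2\mathcal P_K(L)\le
N^{H(\epsilon_1/2\epsilon)+\kappa}.
\]
\end{theorem}

\begin{proof}
Take $0<\lambda<1-\epsilon_1/\epsilon$, so that
$\nu=2a(1-\epsilon+\epsilon\lambda)<1$. Let $P$ be the orthogonal projection
onto $V_\lambda$. It commutes with $C$, and $C$ has Euclidean norm at most
$1-\epsilon+\epsilon\lambda$ on $V_\lambda^\perp$. Since $|f'|\le2a$, any two
orbits in $\Omega$ satisfy
\begin{equation}\label{modes}
|x_{n+1}-y_{n+1}|_2\le|P(x_{n+1}-y_{n+1})|_2+\nu\,|x_n-y_n|_2 .
\end{equation}

Choose $T=O(K)$ with $2\sqrt N\,\nu^T\le r/2$. Each point of the global
attractor is the end point $x_T$ of an orbit $x_0,\dots,x_T$ in $\Omega$. Fix
one such orbit. Record the coordinates of $Px_1,\dots,Px_T$ in the orthonormal
Walsh basis, rounded down to multiples of $(1-\nu)r/(2\sqrt N)$. These
coordinates lie in $[-\sqrt N,\sqrt N]$, so there are at most
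$2^{O(K^2)\dim V_\lambda}$ records.

If two orbits have the same record, the first term on the right of
\eqref{modes} is at most $(1-\nu)r/2$ at each step. Then
$\|x_T-y_T\|\le r/2+2\sqrt N\,\nu^T\le r$. The first claim follows from
\eqref{dim} on taking $\lambda$ close to $1-\epsilon_1/\epsilon$.

The upper bound on $\mathcal P_K(L)$ now follows from Lemma~\ref{sep}. The
lower bound follows from Theorem~\ref{main}(ii), since
$\epsilon_1>\epsilon_*$.
\end{proof}

The first claim also bounds the number of chaotic attractors that can be told
apart at the precision $r$.

\section{Summary and discussions}

We have shown that bit clustering persists for arbitrarily long strings, and
that its attractors are far more numerous than the types seen in simulations.
Any Boolean function with the right number of sensitive bits at every point is
the pattern of a stable period-two orbit. This holds even when the isolated
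element is fully chaotic.

The entropy of these states has a sharp transition at
$\epsilon_*=1-\sqrt{3/(4a)}$. Just below it the hypercube has one bit of
memory per element. Above it the memory is a fractional power of $N$, and the
smallest unit that can change has about $N^{1-\epsilon_*/\epsilon}$ elements
(for $\epsilon\le(1+\epsilon_*)/2$). In the genetic interpretation $\epsilon$
is the mutation rate. Raising it does not erase this diversity, but enlarges
the groups of genotypes that must act together.

Three problems remain. First, Theorem~\ref{main}(ii) confines the exponent of
the total entropy to the interval $[\epsilon_*/\epsilon,H(\theta_*)]$ without
determining it. Theorem~\ref{dom} shows that independent domains cannot
improve the lower end. Second, the sharp threshold concerns two clusters and
period at most two. States with longer periods or more clusters may keep a
positive entropy per element beyond $\epsilon_*$, though by Theorem~\ref{all}
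not beyond $\epsilon_1$. Last, we have proved when a bit clustering is
destroyed by a change of the coupling. We have not proved the spontaneous
itinerancy among relevant bits at a fixed coupling, which was observed as a
long transient in \cite{Kaneko}.

\end{document}
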